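\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\An}{{\rm An}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Om}{\tilde{\Omega}^{\rm Spin}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Global anomalies of general superconformal\\[1mm] field theories in six dimensions}

\vspace{1cm}
{\bf Abstract}
\end{center}

We extend the computation of global anomalies from the (2,0) theories to six-dimensional (1,0) superconformal field theories, in arbitrary backgrounds of a connected symmetry group. Center twists, 1-form symmetry backgrounds and non-spin manifolds are allowed. The anomaly is the product of an exponentiated eta invariant and of a Gauss sum over the defect group. We prove that it is independent of the gauge fields of the tensor branch whenever the local gauge anomalies cancel and the Green-Schwarz source is quantized. We also prove that the second condition follows from the first for every non-symplectic gauge factor. As an application, we find a sign anomaly of D-type conformal matter that the anomaly polynomial does not determine.

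\tableofcontents

\section{Introduction and summary}

The anomaly of a six-dimensional quantum field theory is encoded in a geometric invariant of closed 7-manifolds. The anomaly polynomial only fixes the response of this invariant to small deformations, while its actual values contain the global anomalies \cite{Witten85}. For the (2,0) superconformal theories, Monnier computed the invariant in the A-series from M-theory, and conjectured it in the D- and E-series \cite{M14}. His formula depends on two auxiliary 3-form gauge fields and assumes that the 7-manifold bounds. It was promoted to an anomaly field theory in \cite{M17}. Sheckler later showed that the relevant bordism group vanishes, and studied the matching of the invertible part of the anomaly on the tensor branch \cite{Sheckler}.

We address here the same problem for the much larger class of theories with (1,0) supersymmetry. All the known ones have a tensor branch \cite{HMV,HMRV,Bhardwaj}, on which the anomaly polynomial can be computed \cite{OSTY,Int14}. The new difficulty is that the tensor branch carries dynamical gauge fields. An invariant built from its field content can be the anomaly of the superconformal theory only if it does not depend on these gauge fields, that is, only if there is no global gauge anomaly. This is known on spin manifolds when the structure group is a product of simply connected groups and of circles, because every 7-manifold then bounds \cite{MM,LT,DL,Tachikawa}.

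Such backgrounds are not the general ones. The group acting faithfully is a quotient by a finite central subgroup, which mixes the gauge, flavor, R-symmetry and Lorentz groups. The corresponding twisted bundles are needed to put the theory on non-spin manifolds, and in compactifications with 't Hooft flux \cite{OTZ}. It was proposed in \cite{ADL,HLLZZ} that a twist is consistent when the matter fields are neutral under it and the Green-Schwarz source is correctly quantized. These conditions ensure that the fields can be defined. To our knowledge, it has not been shown that they also exclude global anomalies. The argument above does not apply, since a twisted 7-manifold need not bound.

Our results are the following.
\begin{enumerate}
\item We give a formula for the anomaly, equation \eqref{EqAn}, on every closed 7-manifold with a twisted background. It requires neither auxiliary fields nor an extension of the background to eight dimensions. The string charge lattice need not be unimodular.

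\item We prove that the formula is independent of the gauge fields (Theorem \ref{ThMain}). The conditions of \cite{ADL,HLLZZ} therefore leave no room for a global gauge anomaly. The proof treats all theories and all twists at once, and does not use the classification.

\item We prove that the quantization condition is automatic on every node whose gauge group is non-trivial and not symplectic (Theorem \ref{ThQuant}). An example shows that the symplectic exception is real.
\end{enumerate}
The main tool is Theorem \ref{ThBord}, which states that a simply connected gauge field never obstructs a 7-manifold from bounding, provided that the rest of the structure group is connected. It also yields a closed formula in terms of the anomaly polynomial whenever the background bounds. We work this out for the E-strings, for the single-node theories without matter, and for the (2,0) theories, where we compare with \cite{M14}. Finally, we evaluate the anomaly of minimal $(D_{k+4},D_{k+4})$ conformal matter, for even $k$, on a 7-manifold that does not bound. We find the sign $(-1)^{k(k+2)/8}$, which the anomaly polynomial does not determine.

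Let us be precise about what is assumed. The theorems are mathematical statements about the invariant \eqref{EqAn}. Its identification with the anomaly of the superconformal theory rests on two standard physical inputs. One is 't Hooft anomaly matching on the tensor branch. The other is the description of the anomalies of fermions by eta invariants, and of those of self-dual fields by abelian Chern-Simons theory. The only property of the latter needed for Theorem \ref{ThMain} is the usual Green-Schwarz formula \eqref{EqShift}. We consider connected symmetry groups only, and we compute the partition function of the anomaly field theory, not its state spaces.

Section \ref{SecData} describes the backgrounds and the conditions imposed on the tensor branch. The anomaly formula is constructed in Section \ref{SecFormula}. Section \ref{SecCancel} contains the proofs of the three theorems, and Section \ref{SecEx} the examples. Two appendices collect the facts about Gauss sums and bordism groups that we need.

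\section{The tensor branch and its backgrounds}
\label{SecData}

In this section we fix the data on which the anomaly depends. Section \ref{SecBack} deals with the backgrounds, and Section \ref{SecPoly} with the anomaly polynomial. Homology has integer coefficients unless stated otherwise. We write $\ex(t)=\exp(2\pi i t)$, and $B^nA$ for the Eilenberg-MacLane space with homotopy group $A$ in degree $n$.

\subsection{Twisted backgrounds}
\label{SecBack}

The gauge group $K=K_1\times\dots\times K_m$ is a product of simply connected compact simple Lie groups. We call a factor \emph{symplectic} if it is isomorphic to some $Sp(k)$, which includes $SU(2)$ and $\Spin(5)$. Let $F$ be a compact connected Lie group, in practice the product of $SU(2)_R$ with a flavor group. A twist is specified by a finite central subgroup $C\subset K\times F$ and a homomorphism $\chi:C\to\{\pm1\}$. We set
\be
\label{EqGroups}
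G=(K\times F)/C\;,\qquad \hat G=(\Spin(d)\times K\times F)/C\;,
\ee
where $C$ maps to the center of $\Spin(d)$ through $\chi$. In the classifying space $B\hat G$, we take $d$ large.

A \emph{$G$-manifold} is an oriented Riemannian $d$-manifold $M$ with a principal $\hat G$-bundle with connection, which induces the frame bundle and the Levi-Civita connection. Concretely, we are given transition functions valued in $\Spin(d)$, $K$ and $F$, whose common failure to satisfy the cocycle condition is a $C$-valued 2-cocycle $b$. Topologically, this is a $G$-bundle together with a trivialization of $w_2(TM)+w$, where $w=\chi(b)$. If $\chi$ is non-trivial, $M$ need not be spin. For any space $E$ with a class $w\in H^2(E;\Z_2)$, we write $\Omega_n(E,w)$ for the bordism group of oriented $n$-manifolds with a map to $E$ and such a trivialization. The bordism groups of $G$-manifolds are $\Omega_n(BG,w)$.

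The \emph{background} of a $G$-manifold is what remains after forgetting the $K$-valued transition functions and the $K$-connection. Backgrounds are classified by the homotopy quotient $Y=BF/\!/BC$, which fibers over $B^2C$ with fiber $BF$. The classes $b$ and $w$ are defined on $Y$, and there is a fibration
\be
\label{EqFib}
BK\to BG\to Y\;.
\ee
If $C\cap K$ is trivial, then $Y=B(F/C)$. In general, $b$ also contains a background for the 1-form symmetry $C\cap K$.

The spaces $BG$, $B\hat G$, $BSO$ and $Y$ are simply connected and have vanishing $\pi_3$, because $\pi_2$ of a Lie group vanishes and $BK$ is 3-connected. By the Hurewicz theorem,
\be
\label{EqH3}
H_3(BG)=H_3(B\hat G)=H_3(BSO)=H_3(Y)=0\;.
\ee
In particular, their integral cohomology in degree 4 has no torsion.

Two $G$-structures $P_0$ and $P_1$ with the same background are the same thing as one structure for the group
\be
G^{(2)}=(K\times K\times F)/C\;,
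\ee
in which $C$ maps diagonally to the two copies of $K$. This group is again of the form \eqref{EqGroups}, with $F$ replaced by $K\times F$. The corresponding fibration \eqref{EqFib} is $BK\to BG^{(2)}\to BG$. It remembers $P_0$, and it has a section given by $P_1=P_0$.

\subsection{The anomaly polynomial}
\label{SecPoly}

The charges of the strings on the tensor branch form a positive definite integral lattice $\Lambda$ of rank $r$. The finite group $\Gamma=\Lambda^*/\Lambda$ is the defect group \cite{DHPR}. The fermions are described by the virtual quaternionic representation
\be
S=S_{\rm hyp}+r\,\mathbf 2_R-\mathfrak k_{\mathbb C}\otimes\mathbf 2_R
\ee
of $K\times F$. Here $S_{\rm hyp}$ is the representation of the half-hypermultiplets and $\mathfrak k$ is the Lie algebra of $K$. We always assume that the matter is neutral under the twist, i.e.\ that $C$ acts on each summand of $S$ through $\chi$. The Dirac operator coupled to $S$ is then defined on any $G$-manifold.

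The self-dual fields have a Green-Schwarz source
\be
X=\sum_{j=1}^m q_j\,c_j+X_{\rm bg}\;\in H^4(B\hat G;\R)\otimes\Lambda\;.
\ee
The instanton number $c_j$ is normalized to generate $H^4(BK_j;\Z)$, the vector $q_j\in\Lambda$ is the charge of the instanton string, and $X_{\rm bg}$ depends only on the background. We use the same symbols for real characteristic classes and for their Chern-Weil forms. The anomaly polynomial is the degree 8 part of
\be
\label{EqPoly}
I=\frac r8L-\frac12X\cdot X-\frac12\hat A\,\ch(S)\;,
\ee
where $L$ is the Hirzebruch genus. Our overall sign is that of \cite{M14}, opposite to that of \cite{OSTY}.

Let $\nu=w_4+w_2^2$ be the degree 4 Wu class of the tangent bundle. We consider two conditions.
\begin{itemize}
\item[(L)] The polynomial $I$ does not involve the curvature of $K$.
\item[(Q)] For every $q\in\Lambda$, we have $X\cdot q=\frac12(q\cdot q)\,\nu$ in $H^4(B\hat G;\R/\Z)$.
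\end{itemize}
Condition (L) is the cancellation of the local gauge and mixed anomalies. Condition (Q) is the criterion of \cite{ADL,HLLZZ}, written with the shift by the Wu class that self-dual fields require \cite{Witten96,HS,MM}. Both of its sides are additive in $q$, so it suffices to check it on a basis.

In the theories of the classification, $\Lambda$ has a basis of nodes $q_i$, which includes the charges of the instanton strings. With $n_i=q_i\cdot q_i$, one has \cite{OSTY}
\be
\label{EqNode}
X\cdot q_i=\sum_j(q_i\cdot q_j)\,c_j-(\text{flavor instanton numbers})+y_i\,c_R+\frac{n_i-2}{4}p_1\;,
\ee
where $c_R$ is the second Chern class of $SU(2)_R$ and the integers $y_i$ are such that (L) holds. On spin manifolds $p_1/2$ reduces to $\nu$ modulo 2, so (Q) holds if $C$ is trivial and $F$ is simply connected.

Pick $\kappa\in\Lambda^*$ with $\kappa\cdot q=q\cdot q$ mod 2 for all $q\in\Lambda$. Condition (Q) says that $X$ is represented by a real cocycle equal to $\kappa\nu/2$ modulo $\Lambda^*$. Chern-Weil theory then provides on each $G$-manifold a $\Lambda^*$-valued differential cocycle $\check X$, shifted by $\kappa\nu/2$ and with field strength $X$. (See \cite{HS}, or Section 3 of \cite{M14}, for shifted differential cocycles.) As $H^4(B\hat G;\Z)$ has no torsion and $H^3(B\hat G;\R)=0$, this refinement is unique up to gauge equivalence.

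\section{The anomaly formula}
\label{SecFormula}

We now construct the invariant. The self-dual fields are treated in Section \ref{SecSD}, and their response to a change of source in Section \ref{SecShift}. The fermions are added in Section \ref{SecTotal}.

\subsection{The self-dual fields}
\label{SecSD}

The anomaly field theory of the self-dual fields is the seven-dimensional abelian Chern-Simons theory with level $\Lambda$ and source $\check X$ \cite{Witten96,M16,HTY,GHP}. We define its partition function by the analog of the Gauss sum formula familiar in three dimensions \cite{MOO,Deloup}. We ignore positive normalization factors depending only on the topology of the 7-manifold.

Let $U$ be a closed oriented Riemannian 7-manifold with a shifted cocycle $\check X$ as above. An \emph{admissible filling} is a compact oriented Riemannian 8-manifold $W$ with $\partial W=U$ and $H_3(W)=0$, together with an extension of $\check X$. All geometric data are products near the boundary. The gauge, flavor and R-symmetry bundles are not required to extend.

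Admissible fillings always exist. Indeed $\Omega_7^{SO}=0$, and surgeries in the interior of a filling make the map $W\to BSO$ 4-connected \cite{Kreck}. Then $H_3(W)=0$ by \eqref{EqH3}. The obstruction to extending $\check X$ lies in $H^5(W,U;\Lambda^*)\simeq H_3(W)\otimes\Lambda^*=0$.

Let $N_W$ be the quotient of $H^4(W,U;\Z)$ by its torsion subgroup, and let $A_W=N_W\otimes\Gamma$. We define
\be
\label{EqSigma}
\Sigma_W(X)=|A_W|^{-1/2}\sum_{x\in A_W}\ex\left(-\int_W\Big(X\cdot x+\frac12x\cdot x\Big)\right)\;,
\ee
where $x$ is lifted to $N_W\otimes\Lambda^*$ and represented by a closed form vanishing near $U$. Wu's formula states that $\int_Wy^2=\int_Wy\nu$ mod 2 for $y\in H^4(W,U;\Z)$. Together with the shift of $\check X$, it gives
\be
\label{EqWu}
\int_W\Big(X\cdot y+\frac12y\cdot y\Big)\in\Z\quad\text{for all }y\in N_W\otimes\Lambda\;.
\ee
The summand of \eqref{EqSigma} is therefore independent of the lift. We set
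\be
\label{EqSD}
\An_{SD}(U,\check X)=\ex\left(\int_W\Big(\frac r8L-\frac12X\cdot X\Big)\right)\Sigma_W(X)\;.
\ee

\begin{proposition}
$\An_{SD}(U,\check X)$ does not depend on the admissible filling.
\end{proposition}
\begin{proof}
Glue two admissible fillings into a closed manifold $V=W\cup\overline{W'}$, of signature $\sigma_V$. Since \eqref{EqWu} holds on $V$, Lemma \ref{LemGauss} applies and gives
\[
\Sigma_W(X)=\ex\left(\frac12\int_VX\cdot X-\frac r8\sigma_V\right)\Sigma_{W'}(X)\;.
\]
By the signature theorem, this phase cancels the change of the first factor in \eqref{EqSD}.
\end{proof}

A gauge transformation of $\check X$ extends to $W$ without changing $X$, so it leaves \eqref{EqSD} invariant. If $\Lambda$ is unimodular, then $\Sigma_W=1$, and \eqref{EqMilgram} shows that any oriented filling over which $\check X$ extends may be used. For $\Lambda=\Z$, we recover the exponential of the anomaly of a self-dual field used in \cite{M14}. For general $\Lambda$, the invariant is a complex number that may vanish, as expected for a theory with several conformal blocks.

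\subsection{The Green-Schwarz term}
\label{SecShift}

Let $\check D$ be an unshifted $\Lambda$-valued differential cocycle on $U$. It extends to an admissible filling for the same reason as $\check X$ does. As $\int_WD\cdot x$ is an integer for $x\in N_W\otimes\Lambda^*$, we have $\Sigma_W(X+D)=\Sigma_W(X)$. Hence
\be
\label{EqShift}
\An_{SD}(U,\check X+\check D)=\ex\big(-{\rm GS}(U,\check X,\check D)\big)\,\An_{SD}(U,\check X)\;,
\ee
with
\be
{\rm GS}(U,\check X,\check D)=\int_W\Big(X\cdot D+\frac12D\cdot D\Big)\mod 1\;.
\ee
On a closed 8-manifold this integral is an integer, by \eqref{EqWu}. So ${\rm GS}$ can be computed on any oriented filling over which $\check X$ and $\check D$ extend, admissible or not. This is the Green-Schwarz term in the form given in \cite{MM} and in Section 2.6 of \cite{LT}.

\subsection{The total anomaly}
\label{SecTotal}

Let $\xi_S=\frac12(\eta+h)$, where $\eta$ is the eta invariant of the Dirac operator coupled to $S$ and $h$ is the dimension of its kernel. Both are extended linearly to virtual representations. The fermions contribute $\ex(-\xi_S/2)$ to the anomaly \cite{Witten85,DF}. For a closed 7-dimensional $G$-manifold $(U,P)$, the total anomaly is therefore
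\be
\label{EqAn}
\An(U,P)=\ex\Big(-\frac12\xi_S(U,P)\Big)\,\An_{SD}\big(U,\check X(P)\big)\;.
\ee
In dimension 8, the Dirac operator coupled to $S$ is quaternionic and its index is even. If $U$ bounds a $G$-manifold $W$, the index theorem of \cite{APS} thus gives
\be
\label{EqAPS}
\frac12\xi_S(U)=\frac12\int_W\hat A\,\ch(S)\mod1\;.
\ee

\section{Cancellation of the global gauge anomalies}
\label{SecCancel}

We show in this section that \eqref{EqAn} depends only on the background. After an outline in Section \ref{SecIdea}, we prove the bordism theorem in Section \ref{SecBord} and apply it in Section \ref{SecMain}. Section \ref{SecQuant} deals with condition (Q), and Section \ref{SecClosed} expresses the anomaly in terms of the anomaly polynomial.

\subsection{Idea of the proof}
\label{SecIdea}

We compare two gauge fields in a fixed background. Up to bordism, their difference is concentrated on instanton strings, which have codimension 4 and so form a 3-manifold in $U$. A 3-manifold with a bundle for a connected group bounds, so the strings can be removed by a bordism. Along this bordism, (L) ensures that the ratio of the two anomalies stays constant. The background itself never has to bound. Symplectic factors require extra care, because they have mod 2 indices in dimensions 5 and 6.

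\subsection{A bordism theorem}
\label{SecBord}

\begin{theorem}
\label{ThBord}
For any $K$, $F$ and $C$ as in Section \ref{SecBack} and any $w\in H^2(Y;\Z_2)$, the map $\Omega_7(BG,w)\to\Omega_7(Y,w)$ is injective.
\end{theorem}

\begin{proof}
Let $R_n$ be the relative bordism group in degree $n+1$ of the map $BG\to Y$. The sequence
\[
R_7\to\Omega_7(BG,w)\to\Omega_7(Y,w)
\]
is exact, so it suffices to show that $R_7=0$. Over each cell of $Y$, both the fibration \eqref{EqFib} and the class $w$ are trivial. Filtering $Y$ by its skeleta, we obtain a twisted Atiyah-Hirzebruch spectral sequence (compare \cite{Teichner})
\be
\label{EqSS}
E^2_{p,q}=H_p\big(Y;\Om_q(BK)\big)\;\Rightarrow\;R_{p+q}\;.
\ee
The coefficients are constant, since $Y$ is simply connected, and they are described in Lemma \ref{LemBK}. They vanish for $q<4$. In total degree 7, we have $E^2_{3,4}=0$ by \eqref{EqH3}, $E^2_{1,6}=0$ because $H_1(Y)=0$, and $E^2_{0,7}=0$ by the lemma. It remains to show that $E^\infty_{2,5}=0$.

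Let $\T$ be a maximal torus of $G$. As $\pi_1(\T)\to\pi_1(G)$ is onto, so is $H_2(B\T)\to H_2(Y)$. The pullback of \eqref{EqFib} to $B\T$ is the bundle with fiber $BK$ associated to the conjugation action of $\T$ on $K$.

In each symplectic factor $K_j$, choose a long root $\alpha_j$. The corresponding subgroup $Sp(1)\subset K_j$ is normalized by $\T$. Its suspension is a $\T$-invariant 4-sphere in $BSp(1)$, containing the base point. Equivariantly, this sphere is the one-point compactification of $\R\oplus\mathfrak{sp}(1)=\R^2\oplus\mathbb C_{\alpha_j}$. The wedge of these spheres defines a bundle over $B\T$ that maps to \eqref{EqFib}. Let $E'$ be its spectral sequence.

By Lemma \ref{LemBK}, the morphism $E'\to E$ is onto on the second page in position $(2,5)$, and injective in position $(0,6)$. The only differential leaving $(2,5)$ is $d_2$, which lands in $(0,6)$. Any preimage of a cycle of $E^2_{2,5}$ is therefore a cycle, so $E'^{\,\infty}_{2,5}\to E^\infty_{2,5}$ is onto. But each sphere bundle is the fiberwise compactification of a rank 4 vector bundle. By the Thom isomorphism, $E'$ converges in total degree 7 to
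\[
\bigoplus_{K_j\text{ symplectic}}\Omega_3\big(B\T,\,w+c_1(\alpha_j)\big)\;,
\]
which vanishes by Lemma \ref{LemTorus}. Hence $E^\infty_{2,5}=0$.
\end{proof}

\subsection{Independence of the gauge fields}
\label{SecMain}

Let $P_0$ and $P_1$ be two $G$-structures with the same background. Their instanton numbers may be fractional, but the differences
\be
\Delta_j=c_j(P_1)-c_j(P_0)
\ee
are integral classes. To see this, note that the fibration $BK\to B\hat G^{(2)}\to B\hat G$ has a section and a 3-connected fiber. With integer or real coefficients, restriction to the fiber therefore identifies the degree 4 classes vanishing on the section with $H^4(BK)$. The class $\Delta_j$ vanishes on the section and restricts to the integral class $c_j$.

Assume (Q). By the uniqueness of the differential refinements, we have
\[
\check X(P_1)=\check X(P_0)+\check D\;,\qquad \check D=\sum_jq_j\check\Delta_j\;,
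\]
and $\check D$ is an unshifted $\Lambda$-valued cocycle. Equation \eqref{EqShift} then gives $\An(U,P_1)=\ex(-\delta)\,\An(U,P_0)$, where
\be
\label{EqDelta}
\delta(U,P_0,P_1)=\frac12\xi_S(U,P_1)-\frac12\xi_S(U,P_0)+{\rm GS}\big(U,\check X(P_0),\check D\big)\;\in\R/\Z\;.
\ee
This is the global gauge anomaly. It is defined even where $\An$ vanishes.

\begin{theorem}
\label{ThMain}
Assume (L) and (Q). For any closed 7-manifold $U$ and any two $G$-structures $P_0$, $P_1$ on $U$ with the same background, we have $\delta(U,P_0,P_1)=0$. In particular,
\[
\An(U,P_1)=\An(U,P_0)\;.
\]
\end{theorem}

\begin{proof}
Suppose first that $(U,P_0,P_1)$ bounds a $G^{(2)}$-manifold $W$. We can compute the fermionic terms of \eqref{EqDelta} on $W$ by \eqref{EqAPS}, and the Green-Schwarz term as well. Comparing with \eqref{EqPoly}, we find
\[
\delta=\int_W\big(I(P_0)-I(P_1)\big)\mod 1\;,
\]
which vanishes by (L). As $\delta$ is additive under disjoint unions, it defines a homomorphism $\Omega_7(BG^{(2)},w)\to\R/\Z$.

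Now apply Theorem \ref{ThBord} to $G^{(2)}$. It shows that the map $\Omega_7(BG^{(2)},w)\to\Omega_7(BG,w)$ that forgets $P_1$ is injective. The manifolds $(U,P_0,P_1)$ and $(U,P_0,P_0)$ have the same image, so they are bordant. Since $\delta$ vanishes on the second one, it vanishes on the first.
\end{proof}

The theorem applies in particular when $P_1$ is obtained by twisting a mapping torus or a double by a gauge transformation, and $P_0$ is the untwisted one. The partition function of the tensor branch is thus invariant under all large gauge transformations. We may drop $P$ from the notation, and regard $\An$ as an invariant of those backgrounds that admit a gauge field. By anomaly matching, it is the global anomaly of the superconformal theory.

\subsection{The quantization of the source}
\label{SecQuant}

The evenness of the index constrains $X$. For untwisted bundles, arguments of this kind were used in \cite{MMP,LT}. The spectral sequence \eqref{EqSS} extracts the constraint for twisted ones.

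\begin{theorem}
\label{ThQuant}
Assume (L), but not (Q), and let
\[
\theta_j=X\cdot q_j-\frac12(q_j\cdot q_j)\,\nu\;\in H^4(B\hat G;\R/\Z)\;.
\]
Then $\theta_j=0$ if $K_j$ is not symplectic, and $2\theta_j=0$ if it is.
\end{theorem}

\begin{proof}
We view $\theta_j$ as a homomorphism $H_4(B\hat G)\to\R/\Z$. Consider a closed 8-manifold $V$ with two $G$-structures that differ only in the factor $K_j$. This is a structure for the group $G_j=(K_j\times K\times F)/C$. Let $\psi(V)\in H_4(B\hat G)$ be the image of the Poincar\'e dual of $\Delta_j$ under the classifying map of $P_0$. We integrate $I(P_1)=I(P_0)$ over $V$. As both indices are even, we get
\[
\int_V\Big((X(P_0)\cdot q_j)\,\Delta_j+\frac12(q_j\cdot q_j)\,\Delta_j^2\Big)\in\Z\;.
\]
By Wu's formula, this says that $\theta_j(\psi(V))=0$. We therefore have to determine the image of $\psi:\Omega_8(BG_j,w)\to H_4(B\hat G)$.

Consider \eqref{EqSS} for the fibration $BK_j\to BG_j\to BG$. It converges to the bordism of $BG_j$ relative to the section $P_1=P_0$. The composite of $\psi$ with $H_4(B\hat G)\to H_4(BG)$ is the edge homomorphism to $E^2_{4,4}=H_4(BG)$. Indeed, the fundamental class defines a morphism to the homology spectral sequence which is an isomorphism on the row $q=4$, and in homology the edge map is the cap product with $\Delta_j$ followed by the projection to the base.

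The differentials leaving $E_{4,4}$ land in $E_{2,5}$, $E_{1,6}$ and $E_{0,7}$. The last two groups vanish. By Lemma \ref{LemBK}, the first one vanishes if $K_j$ is not symplectic, and is annihilated by 2 otherwise. The image of the composite is thus $H_4(BG)$ in the first case, and contains $2H_4(BG)$ in the second.

The kernel of $H_4(B\hat G)\to H_4(BG)$ is the image of $H_4(B\Spin)\simeq\Z$, by the Serre exact sequence. Take $V=\mathbb{HP}^2$, with trivial $K$- and $F$-bundles in $P_0$. For $P_1$, take the tautological $SU(2)$-bundle, embedded in $K_j$ through a long root. Both $\Delta_j$ and $p_1/2$ generate $H^4(\mathbb{HP}^2;\Z)$, so $\psi(V)$ generates this kernel. The image of $\psi$ is therefore $H_4(B\hat G)$ in the first case, and contains $2H_4(B\hat G)$ in the second.
\end{proof}

Combining Theorems \ref{ThMain} and \ref{ThQuant}, we obtain a short test for a theory of the classification. A twist under which the matter is neutral is free of gauge anomalies as soon as (Q) holds on the symplectic nodes and on the nodes without gauge group.

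\subsection{The anomaly as an eight-dimensional integral}
\label{SecClosed}

\begin{corollary}
\label{CorClosed}
Assume (L) and (Q), and let $U$ be a closed 7-dimensional $G$-manifold whose background bounds. Then $U$ bounds a $G$-manifold $W$ with $H_3(W)=0$, and
\be
\label{EqClosed}
\An(U)=\ex\Big(\int_WI\Big)\,\Sigma_W(X)\;.
\ee
This applies to every $U$ if $G$ is simply connected, or if $\pi_1(G)=\Z_2$ and $w\neq0$.
\end{corollary}

\begin{proof}
By Theorem \ref{ThBord}, $U$ bounds a $G$-manifold $W$. Surgeries make $W\to B\hat G$ 4-connected, so that $H_3(W)=0$ by \eqref{EqH3}. Then $W$ is admissible, and \eqref{EqClosed} follows from \eqref{EqSD} and \eqref{EqAPS}.

For the last statement, we write $G$ in the form \eqref{EqGroups} in a different way, with $F$ a torus and $K$ the universal cover of the commutator subgroup. Then $Y=B^2\pi_1(G)$, and Theorem \ref{ThBord} gives an injection
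\be
\label{EqPi1}
\Omega_7(BG,w)\hookrightarrow\Omega_7\big(B^2\pi_1(G),w\big)\;.
\ee
In the two cases of the statement, the target is $\Omega_7^{\Spin}=0$ and $\Omega_7^{SO}=0$, respectively.
\end{proof}

Some bordism groups of the second kind were computed one at a time in \cite{Kuroda}. The first factor in \eqref{EqClosed} is the naive Chern-Simons invariant of $I$, which in general depends on $W$. The Gauss sum is the correction that makes it well-defined. Integral instanton numbers drop out of this sum, because $q_j\cdot\Lambda^*\subset\Z$. When the defect group is trivial, no correction is needed.

\section{Examples}
\label{SecEx}

Sections \ref{SecEstring} and \ref{Sec20} apply the closed formula \eqref{EqClosed}. In Section \ref{SecD}, we evaluate the anomaly on a manifold that does not bound.

We will use the following fact. Suppose that $-1\in SU(2)_R$ is twisted together with $-1\in\Spin(d)$. The $SO(3)$ R-symmetry bundle $E_R$ then has $p_1(E_R)=-4c_R$, and $TM\oplus E_R$ is spin. The class $\frac12p_1(TM\oplus E_R)$ is integral and reduces modulo 2 to $w_4(TM\oplus E_R)=\nu$. Therefore
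\be
\label{EqRtwist}
c_R-\frac14p_1=\frac12\nu\quad\text{in }H^4(B\hat G;\R/\Z)\;.
\ee

\subsection{E-strings and theories without matter}
\label{SecEstring}

The E-string theory of rank $r$ has $\Lambda=\Z^r$ and $F=E_8\times SU(2)_L\times SU(2)_R$. Let $C=\Z_2$ be generated by $(1,-1,-1)$, with $\chi$ non-trivial. The class $\epsilon=c_R-c_L$ is the Euler class of the resulting $SO(4)$-bundle, so it is integral. In an orthonormal basis of $\Lambda$, the source is \cite{OST}
\[
X_i=c_R-\frac14p_1-c_{E_8}+(i-1)\,\epsilon\;,\qquad i=1,\dots,r\;.
\]
Condition (Q) holds by \eqref{EqRtwist}. As $\Gamma=0$, the anomaly is $\ex(\int_WI)$ on every 7-manifold, spin or not.

The single-node theories without matter have $K=SU(3)$, $\Spin(8)$, $F_4$, $E_6$, $E_7$, $E_8$, with $q\cdot q=n=3,4,5,6,8,12$. In \eqref{EqNode}, $y$ is the dual Coxeter number $\mathrm h$. None of these groups is symplectic. Theorems \ref{ThQuant} and \ref{ThMain} show, without any computation, that there is no gauge anomaly even when $C$ is the whole center of $K\times SU(2)_R$. If $C$ is just the center of $SU(2)_R$, then for every $U$
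\be
\An(U)=\frac{\ex\big(\int_WI\big)}{|N_W/nN_W|^{1/2}}\sum_{z\in N_W/nN_W}\ex\left(-\frac1n\int_W\Big(\frac{z^2}2+z\Big(\mathrm h\,c_R+\frac{n-2}4p_1\Big)\Big)\right)\;.
\ee

\subsection{The (2,0) theories}
\label{Sec20}

We now explain how the subject of \cite{M14} fits in. For the (2,0) theory of type $\mathfrak g$, the gauge group is trivial and $\Lambda$ is the root lattice. On the tensor branch, the rank 5 R-symmetry bundle $\mathcal N$ splits off a trivial line, so $F=SU(2)_L\times SU(2)_R$, with the same twist as above. We have $S=r(\mathbf 2_L+\mathbf 2_R)$ and $X=\rho\,\epsilon$, where $\rho$ is the Weyl vector \cite{Int00,OSTY}. Condition (Q) holds since $\Lambda$ is even and $\rho\in\Lambda^*$.

Let $J_8=\frac18L-\frac12\hat A\,\ch(\mathbf 2_L+\mathbf 2_R)$ be the polynomial of a free (2,0) tensor multiplet. We have $\rho\cdot\rho=\mathrm h\dim\mathfrak g/12$ and $\epsilon^2=p_2(\mathcal N)$. Because $2\rho\in\Lambda$, the Gauss sum depends on $\epsilon$ only through its reduction $w_4(\mathcal N)$. Formula \eqref{EqClosed} becomes
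\be
\label{Eq20}
\An_{\mathfrak g}(U)=\ex\left(\int_W\Big(rJ_8-\frac{\mathrm h\dim\mathfrak g}{24}\,p_2(\mathcal N)\Big)\right)\Sigma_W\big(\rho\,w_4(\mathcal N)\big)\;.
\ee

This expression is well-defined even if $\mathcal N$ does not split. By \eqref{EqPi1} for $G=SO(5)$, the manifold $U$ bounds, and we may take $H_3(W)=0$. (The existence of $W$ also follows from \cite{Sheckler}.) Glue two such fillings into a closed manifold $V$. The class $\nu$ of $V$ pairs trivially with torsion classes, by Wu's formula, so it has an integral lift. Hence $w_4(\mathcal N)=\nu+\frac12p_1(TV\oplus\mathcal N)$ mod 2 has an integral lift $c$ as well. By Lemma \ref{LemGauss} with $X=\rho\,c$, the two values of \eqref{Eq20} differ by
\[
\ex\left(\int_V\Big(r\big(J_8-\tfrac18L\big)-\frac{\rho\cdot\rho}2\big(p_2(\mathcal N)-c^2\big)\Big)\right)\;.
\]
The first term is half of an even index. In the second, $\rho\cdot\rho/2\in\frac14\Z$ because $2\rho$ lies in an even lattice, and $p_2(\mathcal N)=c^2$ mod 4 by Section 4.5 of \cite{M14}. So this phase is trivial. There is no other extension to $SO(5)$ of the same form, since restriction to $SO(4)$ is injective on invariant polynomials and on $H^4(B\hat G;\Gamma)$.

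In the formula of \cite{M14}, the Gauss sum is replaced by $\ex(-r\sigma_W/8)$ times a Chern-Simons term in the auxiliary fields. That term vanishes with the field strength called $h_W$ there, which is half of a lift of $w_4(\mathcal N)$. On an admissible filling with $h_W=0$, formula \eqref{Eq20} is therefore the formula of \cite{M14}, in all the ADE types, multiplied by $\ex(r\sigma_W/8)\,\Sigma_W(0)$. This factor is a topological invariant of $U$ by Lemma \ref{LemGauss}, and it plays the role of the non-invertible factor of \cite{M17}. For $h_W\neq0$ we do not claim that the two formulas agree, as \eqref{Eq20} involves no auxiliary field.

\subsection{A sign anomaly of D-type conformal matter}
\label{SecD}

Minimal $(D_{k+4},D_{k+4})$ conformal matter has $\Lambda=\Z$, $K=Sp(k)$ and $F=\Spin(4k+16)\times SU(2)_R$. There is one bifundamental half-hypermultiplet, and
\be
X=c_K-c_F+(k+1)\,c_R-\frac14p_1\;,
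\ee
where $c_F$ is the instanton number of $\Spin(4k+16)$. Let $s\in\Spin(4k+16)$ be the central element obtained by exponentiating the coweight $(\frac12,\dots,\frac12)$. It acts as $-1$ on vectors. We take $C=\Z_2\times\Z_2$, generated by
\[
z_1=(1,s,-1)\;,\quad\chi(z_1)=-1\;,\qquad\quad z_2=(-1,s,1)\;,\quad\chi(z_2)=1\;.
\]
The matter is neutral under this twist.

By \eqref{EqRtwist}, condition (Q) requires $c_K-c_F+kc_R$ to be integral. For a connected group, an invariant quadratic form defines an integral class exactly when it is integer-valued on the cocharacter lattice \cite{Henriques}. The fractional instanton numbers associated with $-1\in Sp(k)$, with $s$ and with $-1\in SU(2)_R$ are $k/4$, $(k+4)/4$ and $1/4$, up to a common sign. On cocharacters lying over $z_1$, $z_2$ and $z_1z_2$, our form therefore takes the values $0$, $0$ and $k/2$ modulo 1. So (Q) holds if and only if $k$ is even. Odd $k$ shows that the symplectic exception in Theorem \ref{ThQuant} cannot be removed.

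Take $k=2l$. We define a homomorphism $SO(3)\times U(1)\to G$, using the subgroup $Sp(1)\times SO(k)$ of $Sp(k)$. The double cover $SU(2)$ of $SO(3)$ maps diagonally to $Sp(1)$ and $SU(2)_R$, so that $-1$ goes to $z_1z_2$. The circle is the cocharacter over $z_2$ with components $(m_1,\dots,m_l)$ in $SO(k)$ and $(\frac12,\dots,\frac12)$ in $\Spin(4k+16)$. The $m_i\in\Z+\frac12$ are arbitrary.

Let $Q$ be the mapping torus of complex conjugation on $\mathbb{CP}^2$. Wang, Wen and Witten \cite{WWW} construct on $Q$ a $\Spin\times_{\Z_2}SU(2)$-structure whose mod 2 Dirac indices in the representations of spin $\frac12$ and $\frac32$ are $0$ and $1$. Moreover $\int_Qw_2w_3=1$. We take $U=Q\times S^2$ with a product metric, this structure on $Q$, and one unit of $U(1)$ flux on $S^2$.

The self-dual field does not contribute. Indeed $H^2(BSO(3);\R)=0$, so $X$ has no mixed term, and $\check X$ is a sum of pullbacks from $Q$ and from $S^2$. The latter is unshifted and vanishes for dimensional reasons. Thus $\check X$ extends to $Q\times D^3$ as a pullback from $Q$. On this filling, the 8-forms $L$ and $X^2$ vanish, so $\An_{SD}=1$.

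For the fermions, let $S_a$ be the $SU(2)$ representation of $U(1)$ charge $a$ in $S$. We have $S_{-a}\simeq S_a$. The non-zero modes on $S^2$ produce a symmetric spectrum without kernel. In charge $a$, there are $|a|$ zero modes on $S^2$, whose chirality is the sign of $a$. The contributions of $a$ and $-a$ to $\eta$ cancel, and we are left with
\[
\xi_S(U)=\sum_{a>0}a\,\dim\ker D_{Q,S_a}\;,
\]
where $D_{Q,S_a}$ is the Dirac operator on $Q$ coupled to $S_a$. Only the parity of $\xi_S$ matters, so doublets can be ignored. This removes the hypermultiplets and the tensor multiplet. The gauginos transform under $SU(2)\times SO(k)$ as
\[
\mathbf 2\otimes\big((\mathbf 3\otimes{\rm Sym}^2\mathbf k)\oplus\wedge^2\mathbf k\big)\;,
\]
so there is one multiplet of spin $\frac32$ for each weight of ${\rm Sym}^2\mathbf k$. The positive charges of these multiplets add up to
\[
\sum_i2|m_i|+\sum_{i<j}\big(|m_i+m_j|+|m_i-m_j|\big)=l+\frac{l(l-1)}2\mod 2\;,
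\]
since each summand is odd. We conclude that
\be
\label{EqSign}
\An(Q\times S^2)=(-1)^{k(k+2)/8}\;.
\ee
The gauge fluxes $m_i$ have dropped out, which is a direct check of Theorem \ref{ThMain}.

Write $b=b_1z_1+b_2z_2$. On $U$, the class $b_2$ is the sum of $w_2(TQ)$ and of the generator of $H^2(S^2;\Z_2)$. Hence $\int_Uw_2w_3b_2=1$, and the background does not bound. Multiplying $\An$ by $(-1)^{\int w_2w_3b_2}$ would change neither the anomaly polynomial nor the value on any bounding manifold, but it would reverse \eqref{EqSign}. This sign is therefore information about the theory that its anomaly polynomial does not contain.

\subsection{Further comments}

The connectedness of $F$ is needed in Theorem \ref{ThMain}. In the theory of Section \ref{SecD}, adjoin a reflection of $\R^{4k+16}$ to the flavor group. Consider $S^4\times T^3$ with the periodic spin structure, and switch on the reflection as a holonomy around one circle. This leaves $\check X$ unchanged. In the presence of a unit $Sp(k)$ instanton on $S^4$, it lifts the two zero modes of one real flavor and changes $\xi_S$ by 1. Without the instanton, $\xi_S$ does not change. So $\delta=\frac12$, and the reflection is not a symmetry. For disconnected groups, the terms $E_{3,4}$, $E_{2,5}$ and $E_{1,6}$ of \eqref{EqSS} have to be examined case by case, which we have not done.

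Theorem \ref{ThBord} makes no reference to supersymmetry. In six-dimensional supergravity, the anomaly left after the Green-Schwarz mechanism is a character of the spin bordism group of $BG$ in degree 7 \cite{MM}. For connected $G$, the injection \eqref{EqPi1} shows that it depends on the gauge bundle only through its class in $H^2(U;\pi_1(G))$.

\appendix

\section{Gluing Gauss sums}

We use the formula of van der Blij and Milgram \cite{vdB,BM}. Let $M$ be a non-degenerate integral lattice of signature $\sigma$, and let $u\in M^*$ satisfy $u\cdot y=y\cdot y$ mod 2 for all $y\in M$. Then
\be
\label{EqMilgram}
\sum_{x\in M^*/M}\ex\left(\frac12\Big(x+\frac u2\Big)^2\right)=|M^*/M|^{1/2}\,\ex\Big(\frac\sigma8\Big)\;.
\ee

\begin{lemma}
\label{LemGauss}
Let $W$ and $W'$ be compact oriented 8-manifolds with common boundary $U$, such that $H_3(W)=H_3(W')=0$. Let $V=W\cup\overline{W'}$, and let $X\in H^4(V;\R)\otimes\Lambda$ satisfy \eqref{EqWu} on $V$. Then
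\[
\Sigma_W(X)=\ex\left(\frac12\int_VX\cdot X-\frac r8\sigma_V\right)\Sigma_{W'}(X)\;.
\]
\end{lemma}

\begin{proof}
The lattice $N_V$ is unimodular. By excision and duality, the exact sequence of the pair $(V,W)$ reads
\[
H^4(W',U;\Z)\to H^4(V;\Z)\to H^4(W;\Z)\to H_3(W')=0\;.
\]
Since $H_3(W)=0$, the group $H^4(W;\Z)$ is free and equal to ${\rm Hom}(N_W,\Z)$. The map $N_V\to{\rm Hom}(N_W,\Z)$ is thus onto, and its kernel is the image of $N_{W'}$. Its transpose $N_W\to N_V$ is then a split injection, and by symmetry so is $N_{W'}\to N_V$. We obtain a split exact sequence
\[
0\to N_{W'}\to N_V\to{\rm Hom}(N_W,\Z)\to0\;.
\]
Tensor it with $\Gamma$. We find that $A_W$ and $A_{W'}$ are subgroups of $A_V$, that $|A_V|=|A_W||A_{W'}|$, and that each is the annihilator of the other for the non-degenerate pairing $\int_Vx\cdot y$ mod 1.

Let $g(x)=\int_V(X\cdot x+\frac12x\cdot x)$ mod 1, for $x\in A_V$, and let $\gamma=\sum_{x\in A_V}\ex(-g(x))$. Applying \eqref{EqMilgram} to $M=N_V\otimes\Lambda$ and $u=2X$, we get
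\[
\gamma=|A_V|^{1/2}\,\ex\left(\frac12\int_VX\cdot X-\frac r8\sigma_V\right)\;.
\]
On the other hand,
\begin{align*}
\gamma\sum_{y\in A_{W'}}\ex(g(y))&=\sum_{x\in A_V}\sum_{y\in A_{W'}}\ex\big(g(y)-g(x+y)\big)\\
&=\sum_{x\in A_V}\ex(-g(x))\sum_{y\in A_{W'}}\ex\Big(-\int_Vx\cdot y\Big)=|A_{W'}|\sum_{x\in A_W}\ex(-g(x))\;.
\end{align*}
The last sum is $|A_W|^{1/2}\Sigma_W(X)$. The first one is $|A_{W'}|^{1/2}\Sigma_{W'}(X)$, because $W'$ appears in $V$ with the opposite orientation. The lemma follows.
\end{proof}

\section{Bordism groups in low degree}

Recall that $\Omega_q^{\Spin}=\Z,\Z_2,\Z_2,0$ for $q=0,1,2,3$. In the Atiyah-Hirzebruch spectral sequence for $\Omega_*(E,w)$, the differentials $d_2$ leaving the rows $q=0$ and $q=1$ are dual to $Sq^2+w$, the first one after reduction modulo 2 \cite{Teichner}. The groups in the next lemma are known \cite{LT,Tachikawa}, and we include a short derivation.

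\begin{lemma}
\label{LemBK}
The group $\Om_q(BK)$ vanishes for $q<4$ and for $q=7$, and equals $\Z^m$ for $q=4$. The wedge of the spheres $S^4\subset BSp(1)\to BK_j$, taken over the symplectic factors, induces an isomorphism on $\Om_5$ and an injection on $\Om_6$. In particular, $\Om_5(BK)$ has one summand $\Z_2$ for each symplectic factor, and nothing else.
\end{lemma}

\begin{proof}
The smash product of two 3-connected spaces is 7-connected. The reduced groups in degrees up to 7 are therefore sums over the simple factors, and we may take $K$ simple. The statements for $q\leq4$ follow from the Hurewicz theorem. The space $BSp(k)$ is obtained from $S^4$ by attaching cells of dimension at least 8, which settles the symplectic case.

For the other simple groups, $H_5(BK)=H_7(BK)=0$, and $H^6(BK;\Z_2)\simeq\Z_2$ is generated by the image under $Sq^2$ of the instanton number. For $SU(n)$, this is the relation $Sq^2c_2=c_3$. In the remaining cases, $\pi_4(K)=\pi_5(K)=\pi_6(K)=0$, apart from $\pi_6(G_2)=\Z_3$. As $BG_2$ has no odd torsion in homology, $BK$ then has the same homology as $B^4\Z$ up to degree 7, and the claim holds for $B^4\Z$.

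In the reduced spectral sequence, the only entry of total degree 5 is $E_{4,1}$, which is killed by $d_2$ from $E_{6,0}$. The only entry of total degree 7 is $E_{6,1}$, which $d_2$ maps injectively to $E_{4,2}$.
\end{proof}

\begin{lemma}
\label{LemTorus}
For any torus $\T$ and any $w'\in H^2(B\T;\Z_2)$, we have $\Omega_3(B\T,w')=0$.
\end{lemma}

\begin{proof}
The homology of $B\T$ is free and concentrated in even degrees. The only entry of total degree 3 is $E^2_{2,1}=H_2(B\T;\Z_2)$. On the third page, it is dual to the middle cohomology of
\[
H^0(B\T;\Z_2)\to H^2(B\T;\Z_2)\to H^4(B\T;\Z_2)\;,
\]
where the maps are $1\mapsto w'$ and $y\mapsto y(y+w')$. Since $H^*(B\T;\Z_2)$ is a polynomial ring, the kernel of the second map is $\{0,w'\}$, and the sequence is exact.
\end{proof}

\end{document}
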